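\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\N}{\mathbf N}
\newcommand{\K}{\mathbf K}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Remk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Koszul factorizations, multisecants and syzygies]{Koszul factorizations, multisecants and a B\'ezout theorem for syzygies}
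\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$ be a closed subscheme of codimension $e$ in characteristic zero, defined by equations of degree at most $d$ whose syzygies are generated in degree at most $t$, where $t>d$. B\'ezout's theorem gives $\deg X\le d^e$. We prove that
$\deg X\le \max\{t/2,\,2d/3\}^e\exp(\sqrt e)$.
The base of this exponential is optimal for every even $t$ with $4d/3\le t<2d$. For quadrics with linear syzygies we obtain a finer bound of order $e^{1/6}(3/2)^e$, which is attained for all $e\le5$.

We also prove that property $\N_{2,p}$, $p\le e$, implies $\deg X\le (e+1)\bigl(\frac{p+3}{p+1}\bigr)^{e-p}$. So the degree is linear in the codimension as soon as $p$ is proportional to it. More generally, these bounds hold for the isolated part of the intersection of $X$ with an arbitrary linear space, with $e$ replaced by the dimension of that space. The proofs factor a Koszul complex through the cochain complex of a graded Lie algebra and pair the latter with a supernatural vector bundle.
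\end{abstract}

\maketitle
\noindent 2020 Mathematics Subject Classification: 14N05, 13D02, 13H15, 17B56.\\
Keywords: linear syzygies, multisecant spaces, multiplicity, Lie algebra cohomology.

\tableofcontents

\section{Introduction}

Let $R=k[x_0,\dots,x_n]$, where $k$ is algebraically closed of characteristic zero, and let $X\subset\P^n$ be the subscheme defined by a homogeneous ideal $I$. Write $t_i=t_i(R/I)$ for the top degree of $\Tor_i^R(R/I,k)$. Following \cite{EGHP} and \cite{AK}, the ideal $I$ has property $\N_{d,p}$ if $t_i\le d+i-1$ for $1\le i\le p$. The scheme $X$ has this property \emph{scheme-theoretically} if some ideal defining it does.

The basic geometric consequence of this property concerns multisecant spaces. If $L=\P^r$ meets $X$ in a finite scheme and $r\le p$, then $X\cap L$ has length at most $\binom{d-1+r}{r}$ (\cite{EGHP}, \cite{AK}). For $d=2$, Ahn and Kwak \cite[\S2]{AK} went one dimension further. Under the additional hypothesis $\N_{3,p+1}$ they bounded the length for $r=p+1$ by $2p+3$, and they asked whether this is optimal (see also \cite{AK2}). When $r$ is the codimension $e$ of $X$ and $L$ is general, the length is $\deg X$. In this case the Herzog--Huneke--Srinivasan bound $\deg X\le t_1\cdots t_e/e!$ was proved by Eisenbud--Schreyer \cite{ES} and Boij--S\"oderberg \cite{BS}. Each of these results needs as many steps of the resolution as $L$ has dimensions.

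What do the first few steps say when $r$ is large? For quadrics with linear syzygies, Alzati and Sierra \cite{AS} proved $\binom{\deg X}{2}\le\binom{2e-1}{e-1}$ when $X$ is generically reduced. This improves B\'ezout's $2^e$ by a factor of order $e^{1/4}$. Using the inner projections of Han and Kwak \cite{HK}, they obtained a bound of size roughly $2^{e-p}$ under $\N_{2,p}$. Recently Yang \cite{Y}, extending work of Eisenbud, Huneke and Ulrich \cite{EHU}, proved $\reg (R/I)\le\lceil e/p\rceil(d-1)$ for Artinian quotients with property $\N_{d,p}$. For $d=2$ this gives $\deg X\le\sum_{j\le\lceil e/p\rceil}\binom ej$ in the Cohen--Macaulay case, and for $p=2$ this sum is still at least $2^{e-1}$.

We show that the first syzygies change the base of B\'ezout's bound, and in many cases we determine the new base. For every non-principal ideal,
\begin{equation}\label{eq:A}
\deg X\ \le\ \max\Bigl\{\frac{t_2}{2},\ \frac{2t_1}{3}\Bigr\}^{e}\exp(\sqrt e).
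\end{equation}
Thus, when $t_2\ge 4t_1/3$, the degree of the equations may be replaced by half the degree of their syzygies. Complete intersections show that nothing smaller will do. For example, the largest degree of a scheme of codimension $e$ defined by cubics with linear syzygies is $2^{e+O(\sqrt e)}$. For quadrics with linear syzygies we get
\begin{equation}\label{eq:B}
\deg X\ \le\ \prod_{i=1}^{e}\frac{\lceil 3i/2\rceil}{i}\ <\ \frac75\, e^{1/6}\Bigl(\frac32\Bigr)^{e},
\end{equation}
with equality on the left for the Grassmannian $\mathbb G(1,4)$ and the spinor tenfold. Finally, property $\N_{2,p}$ with $p\le e$ implies
\begin{equation}\label{eq:C}
\deg X\ \le\ (e+1)\Bigl(\frac{p+3}{p+1}\Bigr)^{e-p}.
\end{equation}
For $p=e$ this is the minimal degree $e+1$. In general, $\deg X$ exceeds the minimal degree by a factor bounded in terms of $e/p$ alone. All three inequalities hold, with $r$ in place of $e$, for the isolated part of $X\cap L$ for every $r$-plane $L$. The scheme $X$ need not be reduced, equidimensional or Cohen--Macaulay. We do not know whether \eqref{eq:B} is close to the truth for large $e$, nor whether the term $2t_1/3$ in \eqref{eq:A} is needed.

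The difficulty is that the hypotheses give no useful control on $t_i$ for $i>p$. So we give up the resolution of $R/I$. The argument behind the bound $t_1\cdots t_e/e!$ works for any free complex, exact or not, through which the Koszul complex of $r$ general equations maps to $R/I$. We build such complexes from graded Lie algebras, and we read their shifts from Lie algebra cohomology.

In Section 2 we prove this factorization theorem (Theorem~\ref{thm:factor}). As a first application we bound multisecant spaces of all dimensions under $\N_{d,p}$ (Corollary~\ref{cor:Ndp}).

In Section 3 we prove \eqref{eq:A} and \eqref{eq:B} (Theorem~\ref{thm:first}), using the cohomology of free two-step nilpotent Lie algebras. In Section 4 we prove \eqref{eq:C} (Theorem~\ref{thm:N2p}), using the Lie superalgebra dual to the quadrics.

Section 5 contains the examples which show sharpness, and an open question.

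\section{Koszul factorization theorem and applications}

We fix the following notation. All maps of graded modules preserve degrees.
\begin{itemize}
\item $R=\Sym(V)=k[x_0,\dots,x_n]$, with irrelevant ideal $\mm$.
\item $I\subset\mm$ is a homogeneous ideal, not necessarily saturated, and $X=\Proj (R/I)$.
\item $L\subset\P^n$ is a linear space of dimension $r\ge1$.
\item $\ell(X,L)$ is the total length of the zero-dimensional connected components of the scheme $X\cap L$.
\item $K(\mathbf f)$ is the Koszul complex over $R$ of a sequence of forms $\mathbf f=(f_1,\dots,f_r)$.
\end{itemize}
If $X$ has codimension $r$ and $L$ is general, then $\deg X\le\ell(X,L)$. So every bound on $\ell(X,L)$ is also a degree bound.

\begin{Def}
An \emph{$I$-complex} is a complex $\cdots\to P_2\to P_1\to P_0$ of finitely generated graded free $R$-modules with $P_0=R$ and $\partial P_1\subset I$. We put
$$t_i(P)=\sup\{\,j\mid H_i(P\otimes_Rk)_j\ne0\,\}.$$
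We say that $P$ \emph{receives} $\mathbf f$ if there is a chain map $K(\mathbf f)\to P$ which is the identity of $R$ in homological degree zero. The augmentation then factors as $K(\mathbf f)\to P\to R/I$.
\end{Def}

No exactness is required of $P$. Every $I$-complex is the direct sum of a minimal complex $P^{\min}$ and a contractible complex. The latter vanishes in homological degree zero, because $\partial P_1\subset\mm$. Hence $P^{\min}$ is an $I$-complex which receives the same sequences as $P$, and $t_i(P)$ is the largest degree of a basis element of $P_i^{\min}$.

We shall use the supernatural bundles of Eisenbud and Schreyer \cite{ES}.

\begin{Lem}\label{lem:bundle}
Let $1\le\tau_1\le\dots\le\tau_r$ be integers. There is a vector bundle $\EE$ of rank $r!$ on $\P^r$ such that $h^0(\EE)=\tau_1\cdots\tau_r$ and
$$H^i(\EE(-j))=0\qquad\text{for } 1\le i\le r \text{ and } j\le\tau_i .$$
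\end{Lem}
\begin{proof}
Multiplication of binary linear forms defines a finite flat map $\pi:(\P^1)^r\to\P^r$ of degree $r!$, with $\pi^*\OO(1)=\OO(1,\dots,1)$. Put $\EE=\pi_*\OO(\tau_1-1,\dots,\tau_r-1)$. By the K\"unneth formula $h^0(\EE)=\tau_1\cdots\tau_r$, and $H^i(\EE(-j))$ can be nonzero only if exactly $i$ of the numbers $\tau_m-1-j$ are at most $-2$. If $j\le\tau_i$, then $\tau_m-1-j\ge-1$ for all $m\ge i$.
\end{proof}

\begin{Thm}\label{thm:factor}{\bf (Koszul factorization theorem)}\newline
Let $I$ be generated by forms of degree $d$, let $L$ be an $r$-plane, and let $\mathbf f=(f_1,\dots,f_r)$ be a general sequence in $I_d$. Suppose that $\mathbf f$ is received by an $I$-complex $P$ with $t_i(P)\le\tau_i$ for $1\le i\le r$, where $1\le\tau_1\le\dots\le\tau_r$ are integers. Then
$$\ell(X,L)\le\frac{\tau_1\tau_2\cdots\tau_r}{r!}.$$
\end{Thm}
\begin{proof}
Replace $P$ by $P^{\min}$. Since $K(\mathbf f)$ has length $r$, we may also discard the terms $P_i$ with $i>r$. Let $\mathcal K$ and $\mathcal P$ be the complexes of vector bundles on $L$ obtained from $K(\mathbf f)$ and $P$. Let $Z$ be the union of the zero-dimensional connected components of $X\cap L$, and let $\EE$ be the bundle of Lemma~\ref{lem:bundle} on $L$. The chain maps $\mathcal K\to\mathcal P\to\OO_Z$ induce maps in hypercohomology
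\begin{equation}\label{eq:hyper}
\mathbb H^0(\mathcal K\otimes\EE)\longrightarrow\mathbb H^0(\mathcal P\otimes\EE)\longrightarrow H^0(\OO_Z\otimes\EE).
\end{equation}

We claim that the composite is surjective. The system $I_d$ has no base points on $L\setminus X$, so the general sequence $\mathbf f$ has only finitely many zeros there. Hence every point of $Z$ is an isolated point of the zero scheme of $\mathbf f$ in $L$. Let $Y\supset Z$ be the part of this zero scheme supported on $Z$. At each point of $Y$ the $r$ equations $f_i$ form a regular sequence in $\OO_L$, so $\mathcal K$ resolves $\OO_Y$ in a neighborhood of $Y$. By excision, hypercohomology with supports in $Y$ satisfies
$$\mathbb H^0_Y(\mathcal K\otimes\EE)=H^0(\OO_Y\otimes\EE).$$
This space maps to $\mathbb H^0(\mathcal K\otimes\EE)$, and the resulting map to $H^0(\OO_Z\otimes\EE)$ is restriction from $Y$ to $Z$. It is surjective because $Y$ is finite. This proves the claim.

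Next, $\mathbb H^0(\mathcal P\otimes\EE)$ has a filtration whose factors are subquotients of the spaces $H^i(\mathcal P_i\otimes\EE)$, $0\le i\le r$. For $i\ge1$ the bundle $\mathcal P_i$ is a sum of line bundles $\OO_L(-j)$ with $j\le\tau_i$, so these spaces vanish. Since $\mathcal P_0=\OO_L$, we conclude from \eqref{eq:hyper} that
$$r!\cdot\ell(X,L)=h^0(\OO_Z\otimes\EE)\le\dim\mathbb H^0(\mathcal P\otimes\EE)\le h^0(\EE)=\tau_1\cdots\tau_r .$$
\end{proof}

\begin{Remk}
If $P$ is the minimal resolution of $R/I$ and $L$ is general, we recover the multiplicity bound of \cite{ES} and \cite{BS}. The pairing of supernatural bundles with free complexes that are not resolutions is due to Eisenbud and Erman \cite{EE}. Our complexes will have a great deal of higher homology. The map from $K(\mathbf f)$ is what allows us to ignore it.
\end{Remk}

Complexes which receive every sequence come from differential graded algebras.

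\begin{Def}
A \emph{model} of $I$ is an $I$-complex $C$ with $\partial C_1=I$ which is a graded-commutative differential graded $R$-algebra.
\end{Def}

A model receives every sequence $\mathbf f$ of forms in $I$. Indeed, choose homogeneous $c_i\in C_1$ with $\partial c_i=f_i$, and send the $i$-th exterior generator of $K(\mathbf f)$ to $c_i$. Tate's construction \cite{T} gives a model which is a resolution of $R/I$, and for this model $t_i(C)=t_i(R/I)$.

The multiplication of a model lets us discard its high rows. The number $\rho$ below is the one in the regularity bound of Yang \cite[Theorem 1.3]{Y}, whose proof uses exterior powers of the linear strand.

\begin{Prop}\label{prop:rows}
Let $C$ be a model of $I$ with $t_i(C)\le d+i-1$ for $1\le i\le p$, and put $\rho=\lceil r/p\rceil(d-1)$. Then every sequence $\mathbf f$ of $r$ forms in $I$ is received by an $I$-complex $P$ with
$$t_i(P)\le\min\{t_i(C),\ \rho+i\}\qquad\text{for all } i.$$
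\end{Prop}
\begin{proof}
Let $F=C^{\min}$, and let $P_i\subset F_i$ be spanned by the basis elements of degree at most $\rho+i$. Since $F$ is minimal, $P$ is a subcomplex. It is an $I$-complex and satisfies the stated inequalities.

Divide $\mathbf f$ into $s=\lceil r/p\rceil$ blocks $\mathbf f^{1},\dots,\mathbf f^{s}$, each of length at most $p$. The complex $F$ receives each block, and $K(\mathbf f^{\nu})$ maps into the subcomplex $F_{\le p}$. Using the multiplication of $C$, we obtain chain maps
$$K(\mathbf f)=\bigotimes_{\nu=1}^sK(\mathbf f^{\nu})\longrightarrow (F_{\le p})^{\otimes s}\longrightarrow C^{\otimes s}\longrightarrow C\longrightarrow F,$$
all equal to the identity in homological degree zero. The $i$-th term of $(F_{\le p})^{\otimes s}$ is generated in degrees at most $i+s(d-1)=i+\rho$. So the composite has its image in $P$.
\end{proof}

The next lemma allows us to assume that $I$ is generated in a single degree. Note that $I$ and $I_{\ge d}$ define the same scheme.

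\begin{Lem}\label{lem:trunc}
For all $i\ge1$ we have $t_i(R/I_{\ge d})\le\max\{t_i(R/I),\ d+i-1\}$.
\end{Lem}
\begin{proof}
The module $I/I_{\ge d}$ vanishes in degrees at least $d$, so $t_i(I/I_{\ge d})\le d+i-1$. Now apply $\Tor^R(-,k)$ to $0\to I/I_{\ge d}\to R/I_{\ge d}\to R/I\to0$.
\end{proof}

\begin{Coro}\label{cor:Ndp}
Suppose that $X$ satisfies $\N_{d,p}$ scheme-theoretically, and let $L$ be an $r$-plane with $r\ge p$. Put $\rho=\lceil r/p\rceil(d-1)$.
\begin{enumerate}
\item[(a)] We have
$$\ell(X,L)\le\binom{d-1+p}{p}\prod_{i=p+1}^{r}\Bigl(1+\frac{\rho}{i}\Bigr)\le\binom{d-1+p}{p}\Bigl(\frac rp\Bigr)^{\rho}.$$
\item[(b)] If $d=2$ and $r\le2p$, then $\ell(X,L)\le (r+1)(r+2)/(p+2)$.
\end{enumerate}
\end{Coro}
\begin{proof}
By Lemma~\ref{lem:trunc} we may assume that $I$ is generated in degree $d$ and has property $\N_{d,p}$. Apply Proposition~\ref{prop:rows} to Tate's model. Theorem~\ref{thm:factor} then applies with $\tau_i=d+i-1$ for $i\le p$ and $\tau_i=\rho+i$ for $i>p$. This gives the first inequality in (a). The second follows from $\sum_{i=p+1}^r1/i\le\log(r/p)$. In case (b) we have $\rho\le2$, and the product telescopes.
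\end{proof}

\begin{Remk}
For $r=p+1$, part (b) gives $p+3$. So the value $2p+3$ considered in \cite[\S2]{AK} is not attained for any $p\ge1$. For fixed $d$ and bounded $r/p$, part (a) has the correct order $r^{d-1}$. Indeed, the $d$-th power of the ideal of a point in $\P^r$ has a linear resolution and defines a scheme of length $\binom{d-1+r}{r}$.
\end{Remk}

\section{Effects of first syzygies on degrees and multisecants}

Corollary~\ref{cor:Ndp} uses the same row bound $\rho$ in every homological degree beyond $p$. To do better we need a model whose shifts grow gradually. In this section we construct one from the first syzygies. In fact only the Koszul relations matter.

\begin{Def}
Let $d<t<2d$ be integers. We say that $X$ satisfies \emph{condition $\K_{d,t}$} if it is defined by a space of forms $W\subset R_d$ with the following property: every Koszul relation between two elements of $W$ lies in the submodule of $R\otimes W$ generated by the relations of degree at most $t$. Here $1\otimes W$ has degree $d$.
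\end{Def}

For $t=d+1$ this is Vermeire's condition $(K_d)$ \cite{V}. By Lemma~\ref{lem:trunc}, condition $\K_{d,t}$ holds whenever $X$ is defined by an ideal with $t_1\le d$ and $t_2\le t$. In particular, $\N_{d,2}$ implies $\K_{d,d+1}$ for $d\ge2$.

Let $U$ be a copy of $\wedge^2W$, and write $u(w,w')\in U$ for the element corresponding to $w\wedge w'$. Consider the exterior algebra
$$N(W)=\textstyle\bigwedge W\otimes\bigwedge U,\qquad \partial w=0,\quad \partial u(w,w')=w\cdot w'.$$
It is the Chevalley--Eilenberg cochain complex of the free two-step nilpotent Lie algebra on $W^*$. Its homology was computed by J\'ozefiak and Weyman \cite{JW} and by Sigg \cite{Si}, and it is also a case of Kostant's theorem on nilradicals.

\begin{Prop}[\cite{JW}, \cite{Si}]\label{prop:JW}
The homology of $N(W)$ is the direct sum of the Schur modules $S_\lambda W$ over all self-conjugate partitions $\lambda$. If $\lambda$ has $a$ boxes on its diagonal, then $S_\lambda W$ is represented in $\wedge^aW\otimes\wedge^cU$, where $a+2c=|\lambda|$.
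\end{Prop}

Such a partition contains an $a\times a$ square. So the homology of $N(W)$ at $\wedge^aW\otimes\wedge^cU$ vanishes unless
\begin{equation}\label{eq:durfee}
a+2c\ge a^2 .
\end{equation}
This is the only consequence that we need.

\begin{Lem}\label{lem:model2}
Suppose that $X$ satisfies $\K_{d,t}$, and let $I=(W)$. Then $I$ has a model $C$ with the following property. If $H_i(C\otimes_Rk)_j\neq0$, then there are integers $a,b,m\ge0$ such that
\begin{equation}\label{eq:ij}
i=\frac{3m-a}{2}+2b,\qquad j\le md+bt,\qquad a^2\le m\le i .
\end{equation}
\end{Lem}
\begin{proof}
Let $G$ be a copy of the graded vector space of all relations on $W$ of degree at most $t$. It is finite dimensional and lives in degrees $d+1,\dots,t$. Let
$$C=R\otimes\textstyle\bigwedge W\otimes\Sym G\otimes\bigwedge U$$
be the free graded-commutative $R$-algebra with $W$, $G$ and $U$ in homological degrees $1$, $2$ and $3$. We give $U$ internal degree $2d$.

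For $w\in W$, let $\partial w\in R$ be the form $w$ itself. For $g\in G$, let $\partial g\in R\otimes W$ be the relation $g$. By the Leibniz rule, $\partial(w\cdot w')$ is the Koszul relation between $w$ and $w'$. So condition $\K_{d,t}$ provides a linear map
$$h:\wedge^2W\longrightarrow (R\otimes G)_{2d}\qquad\text{with}\qquad\partial h(w\wedge w')=\partial(w\cdot w').$$
Put $\partial u(w,w')=w\cdot w'-h(w\wedge w')$, and extend $\partial$ to an $R$-linear derivation of $C$. Its square vanishes on the generators, so $C$ is a model of $I$.

We have $\partial W\subset\mm$ and $\partial G\subset\mm\otimes W$. Since $t<2d$, the map $h$ takes values in $\mm\otimes G$. Therefore
$$C\otimes_Rk=N(W)\otimes\Sym G,$$
with zero differential on $\Sym G$. The summand $\wedge^aW\otimes\wedge^cU\otimes\Sym^bG$ has homological degree $i=a+3c+2b$, and its internal degrees are at most $(a+2c)d+bt$. Put $m=a+2c$. Then \eqref{eq:ij} follows from \eqref{eq:durfee}.
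\end{proof}

\begin{Thm}\label{thm:first}{\bf (B\'ezout theorem for first syzygies)}\newline
Suppose that $X\subset\P^n$ satisfies $\K_{d,t}$, and let $L$ be any $r$-plane.
\begin{enumerate}
\item[(a)] With $\alpha=\max\{t/2,\ 2d/3\}$, we have $\ell(X,L)\le\alpha^r\exp(\sqrt r)$.
\item[(b)] If $3t>4d$, then $\ell(X,L)\le(t/2)^r(3r)^{\gamma}$, where $\gamma=\dfrac{t}{8(3t-4d)}$.
\item[(c)] If $(d,t)=(2,3)$, for instance if $X$ satisfies $\N_{2,2}$ scheme-theoretically, then
$$\ell(X,L)\le\prod_{i=1}^r\frac{\lceil3i/2\rceil}{i}<\frac75\,r^{1/6}\Bigl(\frac32\Bigr)^r .$$
\end{enumerate}
\end{Thm}
\begin{proof}
We apply Theorem~\ref{thm:factor} to the model $C$ of Lemma~\ref{lem:model2}. Let $i,j,a,b,m$ be as in \eqref{eq:ij}.

(a) Since $d\le3\alpha/2$ and $t\le2\alpha$, we get
$$j\le\alpha\Bigl(\frac{3m}{2}+2b\Bigr)=\alpha\Bigl(i+\frac a2\Bigr)\le\alpha\Bigl(i+\frac{\sqrt i}{2}\Bigr).$$
Take $\tau_i$ to be the integer part of the right hand side. Then
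$$\ell(X,L)\le\alpha^r\prod_{i=1}^r\Bigl(1+\frac1{2\sqrt i}\Bigr)\le\alpha^r\exp\Bigl(\sum_{i=1}^r\frac{1}{2\sqrt i}\Bigr)\le\alpha^r\exp(\sqrt r).$$

(b) From \eqref{eq:ij} and $3t>4d$ we obtain
\begin{equation}\label{eq:excess}
j-\frac{ti}{2}\ \le\ \frac{at-m(3t-4d)}{4}\ \le\ \frac{at-a^2(3t-4d)}{4}.
\end{equation}
The maximum of the last expression over all real $a$ is $t\gamma/2$. So we may take $\tau_i=\lfloor t(i+\gamma)/2\rfloor$. The assertion follows, because
$$\prod_{i=1}^r\Bigl(1+\frac\gamma i\Bigr)\le\exp\bigl(\gamma(1+\log r)\bigr)\le(3r)^\gamma .$$

(c) Here the right hand side of \eqref{eq:excess} is $(3a-a^2)/4$, which is at most $1/2$ for every integer $a$. So we may take $\tau_i=\lceil3i/2\rceil$, and this proves the first inequality. The product equals $(3/2)^r\prod(1+\frac1{3i})$, where $i$ runs over the odd numbers up to $r$. The sum of the reciprocals of these numbers is at most $1+\frac12\log r$. Since $\exp(1/3)<7/5$, the second inequality follows.
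\end{proof}

\begin{Coro}\label{cor:bezout}
Let $I$ be a non-principal homogeneous ideal defining a nonempty scheme $X$ of codimension $e$, and put $t_i=t_i(R/I)$. Then
$$\deg X\le\max\{t_2/2,\ 2t_1/3\}^{e}\exp(\sqrt e).$$
\end{Coro}
\begin{proof}
A minimal generator of degree $t_1$ occurs in a Koszul relation. Hence it occurs in some minimal syzygy, and so $t_2>t_1$. If $t_2\ge2t_1$, the assertion follows from B\'ezout's inequality $\deg X\le t_1^e$. Otherwise $X$ satisfies $\K_{t_1,t_2}$, and we apply Theorem~\ref{thm:first}(a) to a general $e$-plane.
\end{proof}

\section{Effects of property $\N_{2,p}$ on degrees and multisecants}

In this section $I$ is generated by quadrics. For $p\ge1$ we put
$$\varphi_p(i)=\Bigl\lfloor\frac{i}{p+1}\Bigr\rfloor+\Bigl\lceil\frac{i}{p+1}\Bigr\rceil .$$
Avramov, Conca and Iyengar \cite{ACI} proved that $t_i(R/I)\le i+\varphi_p(i)$ if $R/I$ is a \emph{Koszul} algebra with property $\N_{2,p}$. The syzygies of a Koszul algebra are the cohomology of a graded Lie superalgebra (see \cite{GKR}). Without the Koszul hypothesis, the cochain complex of this Lie superalgebra no longer resolves $R/I$. We show that it is still a model, and that its shifts obey the same bound.

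We begin with a consequence of Govorov's description of $\Tor$ \cite{Go}.

\begin{Lem}\label{lem:gov}
Let $A=k\oplus A_2\oplus A_3\oplus\cdots$ be a graded associative algebra with finite dimensional components. Suppose that $\Tor_2^A(k,k)_w=0$ for $w<q$. Then, for all $m\ge0$,
\begin{align*}
\Tor^A_{2m}(k,k)_w&=0\quad\text{for } w<mq,\\
\Tor^A_{2m+1}(k,k)_w&=0\quad\text{for } w<mq+2 .
\end{align*}
\end{Lem}
\begin{proof}
Take a minimal presentation $A=T/J$, where $T$ is a free graded algebra with augmentation ideal $\nn$. Then $\nn$ lives in degrees at least $2$. The minimal generators of $J$ correspond to a basis of $\Tor_2^A(k,k)$, so $J$ lives in degrees at least $q$. Put $M_{2m}=J^m$ and $M_{2m+1}=J^m\nn$. Then $M_0\supset M_1\supset M_2\supset\cdots$ and $JM_\nu=M_{\nu+2}$. Homogeneous left ideals of $T$ are free, so each $M_\nu/M_{\nu+2}$ is a free $A$-module. Thus
$$\cdots\longrightarrow M_2/M_4\longrightarrow M_1/M_3\longrightarrow M_0/M_2$$
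is a free resolution of $M_0/M_1=k$. It follows that $\Tor_\nu^A(k,k)$ is a subquotient of $M_\nu$, and this gives the assertion.
\end{proof}

\begin{Prop}\label{prop:lie}
If $I$ is generated by quadrics and has property $\N_{2,p}$, then it has a model $C$ with $t_i(C)\le i+\varphi_p(i)$ for all $i$.
\end{Prop}
\begin{proof}
The degree two part of the free Lie superalgebra on the odd space $V^*$ is $\Sym^2V^*$. Let $\fg=\bigoplus_{w\ge1}\fg_w$ be the quotient of this free algebra by the ideal generated by $I_2^\perp\subset\Sym^2V^*$. Then $\fg_w$ has parity $w$, and $\fg_1^*=V$, $\fg_2^*=I_2$. The enveloping algebra $\mathcal U(\fg)=T(V^*)/(I_2^\perp)$ is a quadratic algebra. Put $\fh=\bigoplus_{w\ge2}\fg_w$.

Let $C$ be the graded Chevalley--Eilenberg cochain algebra of $\fg$. It is the free graded-commutative algebra on the spaces $\fg_w^*$, where we place $\fg_w^*$ in internal degree $w$ and homological degree $w-1$. Its differential is dual to the bracket. It sends $\fg_w^*$ into $\sum_{a+b=w}\fg_a^*\cdot\fg_b^*$, so it lowers the homological degree by one. We have $C_0=\Sym V=R$, each $C_i$ is a finitely generated free $R$-module, and $\partial C_1=I$. So $C$ is a model of $I$. Moreover, $C\otimes_Rk$ is the cochain algebra of $\fh$.

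A product of $\nu$ generators which has homological degree $i$ has internal degree $i+\nu$. In characteristic zero the cochain complex of a Lie superalgebra computes $\Ext$ over its enveloping algebra. Hence
\begin{align}
H_i(C)_{i+\nu}&=\Ext^\nu_{\mathcal U(\fg)}(k,k)_{i+\nu},\label{eq:g}\\
H_i(C\otimes_Rk)_{i+\nu}&=\Ext^\nu_{\mathcal U(\fh)}(k,k)_{i+\nu},\label{eq:h}
\end{align}
where $\Ext^\nu(k,k)_w$ denotes the dual of $\Tor_\nu(k,k)_w$.

Since $\mathcal U(\fg)$ is quadratic, its $\Ext^\nu$ is concentrated in internal degree $\nu$ for $\nu\le2$ (see \cite[Chapter 1]{PP}). By \eqref{eq:g}, the $R$-module $H_b(C)$ therefore lives in degrees at least $b+3$ for every $b\ge1$. Now consider the spectral sequence
$$E^2_{a,b}=\Tor_a^R(H_b(C),k)\ \Longrightarrow\ H_{a+b}(C\otimes_Rk).$$
For $b\ge1$ the term $E^2_{a,b}$ lives in degrees at least $a+b+3$. Also $H_0(C)=R/I$. So $H_i(C\otimes_Rk)_{i+2}$ is a subquotient of $\Tor_i^R(R/I,k)_{i+2}$, which vanishes for $i\le p$. By \eqref{eq:h},
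$$\Tor_2^{\mathcal U(\fh)}(k,k)_w=0\qquad\text{for } w<p+3 .$$

Apply Lemma~\ref{lem:gov} to $A=\mathcal U(\fh)$ with $q=p+3$, and suppose that the space \eqref{eq:h} is nonzero. If $\nu=2m$, then $i+2m\ge m(p+3)$, so $i\ge m(p+1)$. If $\nu=2m+1$, then $i+2m+1\ge m(p+3)+2$, so $i>m(p+1)$. In both cases $\nu\le\varphi_p(i)$.
\end{proof}

\begin{Thm}\label{thm:N2p}{\bf (Multisecants of every dimension for $\N_{2,p}$)}\newline
Suppose that $X\subset\P^n$ satisfies $\N_{2,p}$ scheme-theoretically, and let $L$ be any $r$-plane with $r\ge p$. Then
$$\ell(X,L)\le\prod_{i=1}^{r}\Bigl(1+\frac{\min\{\varphi_p(i),\lceil r/p\rceil\}}{i}\Bigr)\le(r+1)\Bigl(\frac{p+3}{p+1}\Bigr)^{r-p}.$$
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:trunc} we may assume that $I$ is generated by quadrics and has property $\N_{2,p}$. Let $C$ be the model of Proposition~\ref{prop:lie}. Since $\varphi_p(i)=1$ for $1\le i\le p$, Proposition~\ref{prop:rows} applies to $C$ with $d=2$. So we can use Theorem~\ref{thm:factor} with $\tau_i=i+\min\{\varphi_p(i),\lceil r/p\rceil\}$. This proves the first inequality.

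For $i\le p$ the $i$-th factor is $1+1/i$. For $i>p$ we use $\varphi_p(i)\le1+2i/(p+1)$, which gives
$$1+\frac{\varphi_p(i)}{i}\le\Bigl(1+\frac1i\Bigr)\Bigl(1+\frac2{p+1}\Bigr).$$
Since $\prod_{i=1}^r(1+1/i)=r+1$, the second inequality follows.
\end{proof}

\begin{Coro}\label{cor:index}
Let $X$ be a scheme of codimension $e$ which satisfies $\N_{2,p}$ scheme-theoretically, where $p\le e$.
\begin{enumerate}
\item[(a)] We have $\deg X\le(e+1)\exp\bigl(2(e-p)/(p+1)\bigr)$.
\item[(b)] If $\deg X\ge e+1$, then
$$p+1\le\frac{2(e+1)}{2+\log\bigl(\deg X/(e+1)\bigr)} .$$
\item[(c)] Let $\Lambda=\P^{r-1}$ be disjoint from $X$, with $r\ge p$. Then every fiber of the projection of $X$ from $\Lambda$ has length at most $(r+1)\exp\bigl(2(r-p)/(p+1)\bigr)$.
\end{enumerate}
\end{Coro}
\begin{proof}
Note that $(p+3)/(p+1)\le\exp(2/(p+1))$. For (a), apply Theorem~\ref{thm:N2p} to a general $e$-plane. Part (b) is a rearrangement of (a). The fibers in (c) are finite sections of $X$ by $r$-planes containing $\Lambda$.
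\end{proof}

\begin{Remk}
For example, $p\ge e/3$ forces $\deg X<55(e+1)$. At $p=e/3$ the bound of \cite{AS} is exponential in $e$, and the one derived from \cite{Y} in the introduction is cubic in $e$.
\end{Remk}

\section{Extremal schemes and the growth of the degree}

Let $M_{d,t}(r)$ be the maximum of $\ell(X,L)$ over all schemes $X$ satisfying $\K_{d,t}$, in any projective space, and all $r$-planes $L$. We first show that the base in Theorem~\ref{thm:first}(a) is exact in the range stated in the abstract.

\begin{Prop}\label{prop:sharp}
Let $t$ be even with $4d/3\le t<2d$. Then
$$(t/2)^r\le M_{d,t}(r)\le(t/2)^r\exp(\sqrt r)\qquad\text{for all } r\ge1 .$$
The same inequalities hold for the largest degree of a scheme of codimension $r$ defined by forms of degree $d$ whose syzygies are generated in degree at most $t$.
\end{Prop}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:first}(a). For the lower bounds, let $J$ be a complete intersection of $r$ forms of degree $t/2<d$ in at least $r+1$ variables. Then $t_2(R/J)\le t$. By Lemma~\ref{lem:trunc}, the ideal $J_{\ge d}$ is generated in degree $d$ and its syzygies are generated in degree at most $t$. It defines a scheme of codimension $r$ and degree $(t/2)^r$.
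\end{proof}

The case $(d,t)=(3,4)$ says that the largest degree under property $\N_{3,2}$ in codimension $e$ lies between $2^e$ and $2^e\exp(\sqrt e)$.

\begin{Ex}(Quadrics with linear syzygies)
The table compares Theorem~\ref{thm:first}(c) with the degree bound of Alzati and Sierra \cite{AS}.
\[
\begin{array}{c|cccccccccc}
r&1&2&3&4&5&6&7&8&9&10\\ \hline
\text{Alzati--Sierra}&2&3&5&8&16&30&59&113&221&430\\
\text{Theorem~\ref{thm:first}(c)}&2&3&5&7&12&18&28&42&66&99
\end{array}
\]
The first five entries of the last row are attained. For $r=1,2,3$ take a quadric, the twisted cubic, and $\mathbb G(1,4)\subset\P^9$. For $r=4$ take seven points of $\P^4$ in linearly general position, which satisfy $\N_{2,2}$ by \cite[Theorem 1]{GL}. For $r=5$ take the spinor tenfold in $\P^{15}$, which has degree $12$. The shifts in its resolution are $2,3,5,6,8$, and these are exactly the numbers $\lceil3i/2\rceil$ in our proof. Thus
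$$M_{2,3}(r)=2,\ 3,\ 5,\ 7,\ 12\qquad\text{for } r=1,\dots,5 .$$
\end{Ex}

\begin{Ex}(Long linear strands)
Write $r=p+c$ with $0\le c\le p$. Then Corollary~\ref{cor:Ndp}(b) reads
$$\ell(X,L)\le 2r+1-p+\Bigl\lfloor\frac{c(c-1)}{p+2}\Bigr\rfloor .$$
Green and Lazarsfeld \cite[Theorem 1]{GL} proved that $2r+1-p$ points of $\P^r$ in linearly general position satisfy $\N_{2,p}$. So if $c(c-1)\le p+1$, the largest length of a finite section of an $\N_{2,p}$ scheme by a $(p+c)$-plane is exactly $p+2c+1$.
\end{Ex}

\begin{Remk}
The results of \cite{Y} need only that the linear strand be exact after sheafification. This is not enough for Theorem~\ref{thm:first}(c). The seven coefficients of the square of a generic binary cubic generate an ideal of finite colength in four variables, whose linear presentation is exact after sheafification \cite[Example 1.4]{Y}. Its colength is at least $1+4+3=8$. So the same quadrics define a finite scheme of length greater than $7$ in $\P^4$. Our proof uses the stronger hypothesis through the map $h$ of Lemma~\ref{lem:model2}.
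\end{Remk}

For linearly presented ideals of large degree $d$, complete intersections give a base of about $d/2$, while Theorem~\ref{thm:first} gives $2d/3$. The gap comes from the classes $S_\lambda W$ with $|\lambda|\ge3$ in Proposition~\ref{prop:JW}. For quadrics we know no examples with linear syzygies whose degree grows exponentially in the codimension.

\begin{Qu}
Is $\limsup_{r\to\infty}M_{d,t}(r)^{1/r}\le t/2$ also when $t<4d/3$? Does $M_{2,3}(r)$ grow exponentially in $r$?
\end{Qu}

\end{document}
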